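\documentclass[12pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Gab}{\Gamma^{\rm ab}}
\newcommand{\Dh}{\hat{\mathbb{D}}}
\newcommand{\Th}{\hat{\mathbb{T}}}
\newcommand{\Oh}{\hat{\mathbb{O}}}
\newcommand{\Ih}{\hat{\mathbb{I}}}
\newcommand{\PG}{\mathcal{P}_\Gamma}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\ad}{\mathrm{ad}\,}

\begin{document}

\title{M-theory and the SymTFT of M2-branes on $\C^4/\Gamma$ with discrete torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We derive the symmetry topological field theory of the 3d $\mathcal N=5$ theories of M2-branes on $\C^4/\Gamma$, for every non-abelian finite $\Gamma\subset SU(2)$, every M2-brane charge and every discrete torsion. This includes the three exceptional families. The derivation evaluates the M-theory Chern-Simons phase exactly, using its $E_8$ description. The 1-form symmetry has the anomaly of the McKay dual Chern-Simons theory, at a level that differs from the torsion flux by a shift involving half the Coxeter number. We recover the $\mathbb D_8$ and $\mathbb Q_8$ symmetries of the orthosymplectic theories and their anomalies at unequal ranks. We also find that $\mathbb D_8$ is enhanced to $S_4$ at level $k=2$, and that a third of the $E_6$ theories have a variant with $S_3$ symmetry.}

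\maketitle

\section{Introduction}

The finite symmetries of a $d$-dimensional quantum field theory, their anomalies, and the variants obtained by gauging them are collected in a $(d+1)$-dimensional symmetry topological field theory (SymTFT). For a holographic theory this is the topological sector of the bulk \cite{Witten98,Apruzzi}, so it can be computed even without a Lagrangian for the boundary theory.

A natural class of examples is given by M2-branes on $\C^4/\Gamma$, where a finite group $\Gamma\subset SU(2)$ acts on $\C^4$ as two doublets. These theories have at least $\mathcal N=5$ supersymmetry and are dual to M-theory on $AdS_4\times S^7/\Gamma$ \cite{MP,ABJ}. They are labelled by the M2-brane charge and by a discrete torsion in $H^4(S^7/\Gamma,\Z)=\Z_{|\Gamma|}$. For cyclic $\Gamma$ the SymTFT was found in \cite{BTZ}, and the dependence on torsion in \cite{vBGSW}.

For the binary dihedral group $\Dh_k$ the field theories are the orthosymplectic quivers $O(2n+r)_{2k}\times USp(2n)_{-k}$ \cite{HLLLP,ABJ}. Bergman and Mignosa \cite{BM} derived the SymTFT for $r=0$ from Type IIA supergravity, and showed that one variant has a $\mathbb D_8$ or $\mathbb Q_8$ symmetry. They left open the other values of the torsion and the exceptional groups $\Th,\Oh,\Ih$. On the field theory side, the orthosymplectic anomalies and symmetry webs have since been worked out at unequal ranks \cite{GHLM}, building on \cite{CHS,MS,DZ}. We are not aware of a holographic derivation for $r\neq0$, or of a derivation of the SymTFT in the exceptional cases.

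Here we treat all of these cases together in M-theory. The 1-form symmetry is $\A=\mathrm{Hom}(\Gamma,U(1))$, with background field $B$. The isometry group of $S^7/\Gamma$ is $SO(5)\times K$ with $K$ finite. Our main result is that the $B$-dependent part of the anomaly is $e^{2\pi i\Phi}$, with
\begin{equation}\label{main}
\boxed{\;\Phi=r\,\PG(B)+n\int_{M_4}\langle\epsilon,B\rangle\;}
\end{equation}
Here $\PG$ is the Pontryagin square of the McKay dual root lattice, and $\epsilon$ is a characteristic class of the isometry bundle. Both are defined in section \ref{symmetry}. The integers $r$ and $n$ are fixed by the torsion flux $\ell$ and the M2-brane Maxwell charge $Q$:
\begin{equation}\label{dictionary}
r=\ell+\frac{h+c|\Gamma|}{2}\ \bmod|\Gamma|\,,\qquad
Q=n+\frac{c}{12}+\frac1{24|\Gamma|}-\frac{(r-h/2)^2}{2|\Gamma|}\,,
\end{equation}
where $h$ is the Coxeter number and $c$ is the number of conjugacy classes of $\Gamma$. The SymTFT is obtained by summing over $B$ and over $K$-bundles. It is always equivalent to a finite gauge theory, listed in Table \ref{results}.

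Two features of this result are not visible in the earlier reductions. First, the level is $r$ rather than $\ell$. For $\Dh_k$ with $k$ even and for $\Oh$ these have opposite parity, so inserting a torsion flux into the cubic term of supergravity would interchange the anomalous and non-anomalous backgrounds. Second, for $k=2$ the group $K$ is $S_3$, and most of it does not preserve the M-theory circle. This enlarges the $\mathbb D_8$ of \cite{BM} to $S_4$.

Our physical input is the usual identification of the SymTFT with the topological couplings of the bulk at fixed flux, together with the $E_8$ definition of the M-theory phase \cite{Witten96,DMW,DFM}. Given this input the computation is exact. It concerns the symmetries visible in the bulk, and does not exclude enhancements at small $Q$. The main tool is the $\eta$-invariant of a spherical space form, which has been used for related anomaly computations in \cite{HTY,CCHM}.

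Section \ref{symmetry} defines the theory \eqref{main} and works out its consequences. Section \ref{gauge} compares it with the orthosymplectic gauge theories. Section \ref{holography} derives \eqref{main} and \eqref{dictionary} from M-theory, without using the field theory. Section \ref{branes} describes the operators as branes, and section \ref{conclusions} concludes. Two appendices contain group sums and a bordism computation.

\section{Symmetry}\label{symmetry}

Let $\Gamma\subset SU(2)$ be finite and non-abelian, let $N$ be its normalizer in $SU(2)$, and set $K=N/\Gamma$. The McKay correspondence identifies $\A$ with $\Lambda^*/\Lambda$, where $\Lambda$ is an ADE root lattice, and $K$ acts by diagram automorphisms. The inner product on $\Lambda^*$ induces a non-degenerate pairing $(t,t')\in\mathbb Q/\Z$ on $\A$. The dual group of $\A$ is $\Gab$, and we write $\langle\cdot,\cdot\rangle$ for the $\mathbb Q/\Z$-valued pairing between the two. The data are collected in Table \ref{data}.

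\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$\Gamma$&$|\Gamma|$&$\Lambda$&$c$&$h$&$\A$&$K$&$r$\\\hline
$\Dh_k$, $k\ge3$ odd&$4k$&$D_{k+2}$&$k+3$&$2k+2$&$\Z_4$&$\Z_2$&$p-3k$\\
$\Dh_k$, $k\ge4$ even&$4k$&$D_{k+2}$&$k+3$&$2k+2$&$\Z_2^2$&$\Z_2$&$p-k$\\
$\Dh_2$&8&$D_4$&5&6&$\Z_2^2$&$S_3$&$p-2$\\
$\Th$&24&$E_6$&7&12&$\Z_3$&$\Z_2$&$p+17$\\
$\Oh$&48&$E_7$&8&18&$\Z_2$&1&$p+8$\\
$\Ih$&120&$E_8$&9&30&0&1&$p+74$\\\hline
\end{tabular}
\caption{Data of the groups $\Gamma$. The last column gives the integer representative of $r$ that we use, in terms of $p=\ell+1$.}\label{data}
\end{table}

In quaternion notation $\Dh_k$ is generated by $\rho=e^{i\pi/k}$ and $j$. For $k>2$ its normalizer is generated by $s=e^{i\pi/2k}$ and $j$, and
\begin{equation}\label{relations}
j^2=\rho^k\,,\qquad sjs^{-1}=\rho j\,,\qquad s^2=\rho\,.
\end{equation}

\subsection{The symmetry theory}

Throughout, $M_4$ is a closed spin manifold. A background consists of a bundle $P$ for $H=SO(5)\times K$ and a class $B\in H^2(M_4,\A)$, with coefficients twisted by $P$. When $K=\Z_2$ we denote its gauge field by $A^M$. We write $w_2$ for the Stiefel-Whitney class of the $SO(5)$ bundle.

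The group $H$ is the quotient of $(USp(4)\times N)/\Z_2$ by $\Gamma$. Dividing only by $[\Gamma,\Gamma]$ gives an extension of $H$ by $\Gab$, and $\epsilon$ is its class. It takes values in
\begin{equation}\label{H2}
H^2(BH,\Gab)=H^2(K,\Gab)\oplus\mathrm{Hom}(\Z_2,\Gab)^K\,w_2=
\begin{cases}\Z_2\oplus\Z_2&\Dh_k,\ k\text{ odd}\\ \Z_2\,w_2&\Dh_k,\ k\ge4\text{ even, and }\Oh\\0&\Dh_2,\ \Th,\ \Ih\,.\end{cases}
\end{equation}
We used that $\Z_2^2$ and $\Z_3$ have no $K$-cohomology in positive degree. For odd $k$ we have $N/[\Gamma,\Gamma]=\mathbb Q_8$, and $-1\in\Gamma$ maps to the element of order two in $\Gab$. In all other cases $-1\in[\Gamma,\Gamma]$. Therefore
\begin{equation}\label{epsilon}
\langle\epsilon,B\rangle=\tfrac12\,\bar B\cup\big((A^M)^2+w_2\big)\quad\text{for $k$ odd}\,,\qquad\epsilon=0\quad\text{otherwise},
\end{equation}
where $\bar B=B$ mod 2.

The functional $\PG$ is the integrated Pontryagin square for the quadratic form $\frac12(t,t)$, extended to twisted coefficients as follows. If $\A$ is cyclic it is generated by a minuscule weight $t$, with $(t,t)=\frac{k+2}4,\frac43,\frac32$ for $\Dh_k,\Th,\Oh$ respectively, and $K$ acts by a sign. We write $B=tb$ for a sign-twisted integer cochain $b$, and set
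\begin{equation}
\PG(B)=\frac{(t,t)}2\int_{M_4}(b\cup b+b\cup_1\delta b)\ \bmod 1\,.
\end{equation}
If $\A=\Z_2^2$, an extension vanishing at $B=0$ exists and is unique, because the obstruction lies in $H^3(K,\Gab)=0$ and the ambiguity in $H^2(K,\Gab)=0$. In both cases
\begin{equation}\label{polar}
\PG(B+B')=\PG(B)+\PG(B')+\int_{M_4}(B,B')\,.
\end{equation}
The term $r\PG$ is the anomaly of the center symmetry of the simply connected ADE Chern-Simons theory at level $r$.

There is no anomaly involving $K$ alone, since $\tilde\Omega_4^{\rm Spin}(BK)=0$ for $K=\Z_2,S_3$. The SymTFT of the finite symmetries is thus
\begin{equation}\label{symtft}
S_4^{\rm sym}=2\pi i\Big[\int_{M_4}\langle\delta A_1+n\epsilon,B\rangle+r\PG(B)\Big]\,,
\end{equation}
where the $K$-bundle is summed over, and the $\Gab$-valued cochain $A_1$ imposes $\delta B=0$. The $SO(5)$ bundle remains a background.

\subsection{Operators and link pairings}

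Besides the lines and surfaces of the $K$ gauge field, the operators are built from $K$-invariant combinations of
\begin{align}
U_\gamma^{(2)}(M_2)&=\exp2\pi i\oint_{M_2}\langle\gamma,B\rangle\,,\nonumber\\
U_t^{(1)}(M_1,M_2')&=\exp2\pi i\Big(\oint_{M_1}\langle A_1,t\rangle+\int_{M_2'}\big[r(B,t)+n\langle\epsilon,t\rangle\big]\Big)\,,\label{operators}
\end{align}
with $\gamma\in\Gab$, $t\in\A$ and $\partial M_2'=M_1$. The attached surface is required by the equation of motion for $B$. The first term in \eqref{symtft} gives the two operators the link pairing $e^{\pm2\pi i\langle\gamma,t\rangle}$. A line is free of an attached $B$-surface precisely when $rt=0$.

\subsection{Non-abelian global symmetry}\label{nonabelian}

There are three cases, summarized in Table \ref{results}.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$\Gamma$&$r\A=0$&$r$ prime to $|\A|$&remaining case\\\hline
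$\Dh_k$, $k$ odd&$\mathbb D_8$ ($n$ even), $\mathbb Q_8$ ($n$ odd)&$\Z_2$&$\Z_2^2$, twisted for $n$ odd\\
$\Dh_k$, $k\ge4$ even&$\mathbb D_8$&$\Z_2$&--\\
$\Dh_2$&$S_4$&$S_3$&--\\
$\Th$&$S_3$&$\Z_2$&--\\
$\Oh$&$\Z_2$&1&--\\
$\Ih$&1&1&--\\\hline
\end{tabular}
\caption{The gauge group of the SymTFT, up to an invertible gravitational factor.}\label{results}
\end{table}

\paragraph{The case $r\A=0$.}
Now $t\mapsto r(t,t)$ is a $K$-invariant homomorphism $\varphi:\A\to\Z_2$, and $r\PG(B)=\frac12\int\varphi(B)^2$ vanishes on a spin manifold. Summing over $B$ imposes $\delta A_1=-n\epsilon$. As in \cite{Tachikawa}, this combines $A_1$ and the $K$ gauge field into a gauge field for the extension
\begin{equation}\label{extension}
1\to\Gab\to\mathbb G\to K\to1\qquad\text{with class }n\epsilon\,,
\end{equation}
with trivial action. Gauging $\A$ therefore gives a 3d theory with an anomaly-free 0-form symmetry $\mathbb G$. By \eqref{epsilon}, $\mathbb G=\Gab\rtimes K$ unless $k$ and $n$ are both odd, in which case $\mathbb G=\mathbb Q_8$. Keeping the $SO(5)$ background, the full 0-form symmetry is $SO(5)\times\mathbb G$ in the former case and $(USp(4)\times\mathbb Q_8)/\Z_2$ in the latter.

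\paragraph{The case $r$ prime to $|\A|$.}
The form $r\PG$ is non-degenerate, so the sum over $B$ is a Gauss sum and defines an invertible theory. This is independent of the $K$-bundle, since $\tilde\Omega_4^{\rm Spin}(BK)=0$. What remains is the $K$ gauge theory. In the 3d theory the lines generating $\A$ form a decoupled abelian TQFT \cite{HLS}.

\paragraph{The remaining case.}
This is $k$ odd and $r=2$ mod 4. We first rewrite the theory for any $\Dh_k$ and any even $r$, keeping only $\Z_2\subset K$ if $k=2$, and with the $SO(5)$ background turned off. Let $\bar B$ be the image of $B$ in the quotient of $\A$ by its $\Z_2$-invariant subgroup. A $\Z_2$ class $\bar B$ arises in this way exactly when
\begin{equation}
k\,Sq^1\bar B+A^M\bar B=0\,.
\end{equation}
We impose this with a $\Z_2$ gauge field $A^C$. Setting $m=n+r/2$, the action becomes
\begin{equation}\label{SOform}
\Phi'=\frac12\int_{M_4}\bar B\Big(m(A^M)^2+k(A^C)^2+A^MA^C\Big)+\frac{k(m-n)}4\,\mathcal P(\bar B)\,,
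\end{equation}
where $\mathcal P$ is the ordinary integrated Pontryagin square, valued in $\Z_4$.

For even $k$ this follows from $\Phi=0$ and the redefinition $A^C\to A^C+mA^M$. For odd $k$ it follows from \eqref{epsilon} and
\begin{equation}\label{untwist}
r\PG(B)=\frac{kr}8\,\mathcal P(\bar B)+\frac r4\int_{M_4}\bar B(A^M)^2\,.
\end{equation}
The two sides of \eqref{untwist} agree when $A^M=0$. By appendix \ref{bordism} it then suffices to compare them on the manifold $M_K$ of section \ref{mixed} with $B=ty$, where $y^2=0$ and $\int\bar y(A^M)^2=1$. The $O(2)\subset SO(3)$ bundle with Euler class $y$ has $p_1=0$ and second Stiefel-Whitney class $\bar y+(A^M)^2$. Hence $\mathcal P(\bar y+(A^M)^2)=0$, so $\mathcal P(\bar y)=2$, and both sides vanish mod 1.

For $k$ odd and $r=2$ mod 4 the last term of \eqref{SOform} is non-degenerate. Summing over $\bar B$ gives the weight $(-1)^{\mathcal P(w)/2}$, where $w$ is the class in parentheses. If $m$ is odd, $w$ is the Stiefel-Whitney class of a flat $SO(3)$ bundle, and $\mathcal P(w)=0$. If $m$ is even we must add $(A^M)^2$ to that class, which changes $\mathcal P/2$ by $\int(A^M)^3A^C$. Since $m=n+1$ mod 2, we obtain the $\Z_2\times\Z_2$ gauge theory with twist $(-1)^{n\int(A^M)^3A^C}$.

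\section{Realization in 3d gauge theory}\label{gauge}

\subsection{Orthosymplectic theories of arbitrary rank}

For $\Gamma=\Dh_k$ we identify the background $(n,r)$ with the theory $O(2n+r)_{2k}\times USp(2n)_{-k}$. Equation \eqref{dictionary} then reads
\begin{equation}\label{QD}
Q=n+\frac{r(2k+2-r)}{8k}-\frac k{24}-\frac{11}{96k}\,.
\end{equation}
This identification is not used in section \ref{holography}. It is supported by the following checks.

\paragraph{Anomalies.}
For even $r$, eq.~\eqref{SOform} is the anomaly of $SO(2m)_{2k}\times USp(2n)_{-k}$ \cite{CHS,GHLM}. The fields $\bar B,A^M,A^C$ couple to the center, magnetic and charge conjugation symmetries. At $r=0$ it is the anomaly of \cite{BM}.

For odd $r$ we have $O(2n+r)=SO(2n+r)\times\Z_2$. The $\Z_2$ acts on the matter like the center of $USp(2n)$, so a $\Z_2$ gauge theory decouples. Normalize the orthogonal Chern-Simons term as the one induced by $2k$ Majorana fermions in the vector representation. The $\Z_2$ theory then has level $2k$ mod 4. Its four lines braid non-degenerately, and form $\Z_4$ for odd $k$ and $\Z_2^2$ for even $k$ \cite{CHS}. This is the second case of section \ref{nonabelian}.

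\paragraph{Parity.}
M-theory parity acts as $\ell\to-\ell$ at fixed $Q$, that is, $(n,r)\to(n,2k+2-r)$. This is the action on the ranks in the duality of \cite{ABJ}.

\paragraph{The sphere partition function.}
The perturbative partition function is an Airy function of $n_F-N_0$, where $n_F$ is the number of particles in the Fermi gas. For the unitary theory with level $\kappa$ and rank difference $M$ \cite{MM},
\begin{equation}
N_0(\kappa,M)=\frac1{3\kappa}+\frac\kappa{24}-\frac M2+\frac{M^2}{2\kappa}\,.
\end{equation}
In terms of the charge computed in \cite{BH,AHHO}, this says that $n_F-N_0=Q-3/(8|\Gamma|)$.

The orthosymplectic density matrix is a chiral projection of the unitary one with $\kappa=2k$ and $M=|r-1|$ \cite{Honda,MoSu,MN}. The projection is even for even $r\le0$ and odd otherwise, and $n_F=\min(n,n+\lfloor r/2\rfloor)$. The grand potentials in eq.~(3.2) of \cite{MN} give $N_0=\frac12N_0(2k,|r-1|)\pm\frac14$ for the even and odd projections. In every case
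\begin{equation}
n_F-N_0=n+\frac{r(2k+2-r)}{8k}-\frac k{24}-\frac5{24k}=Q-\frac3{8|\Gamma|}\,.
\end{equation}
So \eqref{QD} obeys the same relation as in the unitary theories. Note that the partition function and the choice between $\mathbb D_8$ and $\mathbb Q_8$ test the integer part of $Q$ independently.

\subsection{Triality and the symmetry web at $k=2$}

Table \ref{results} predicts that the $\mathbb D_8$ symmetry of $(SO(2m)_4\times USp(2n)_{-2})/\Z_2$ is part of an $S_4$. Denote the irreducible representations of $\mathbb D_8$ by $1,\zeta,\chi,\zeta\chi$ and $D$. Here $D$ is two-dimensional, $\zeta$ is the magnetic character and $\chi$ is the charge conjugation character. The five irreducible representations of $S_4$ restrict to
\begin{equation}
1\,,\qquad\zeta\,,\qquad1+\zeta\,,\qquad D+\chi\,,\qquad D+\zeta\chi\,.
\end{equation}
Thus in every coefficient of the superconformal index, the multiplicity of $D$ must be the sum of those of $\chi$ and $\zeta\chi$. This does not follow from $\mathbb D_8$.

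The refined index and its Higgs limit for $m=n=2,3$ are given in eqs.~(3.5) and (3.6) of \cite{GHLM}. The distinct coefficients listed there that contain $D$, $\chi$ or $\zeta\chi$ are
\begin{align}
n=2:&\quad1+\zeta+D+\chi\,,\quad2+D+\chi\,,\quad\zeta+D+\zeta\chi\,,\quad4+2\zeta+3D+2\chi+\zeta\chi\,,\nonumber\\
n=3:&\quad\zeta+D+\chi\,,\quad-2-\zeta+D+\chi\,,\quad4+2\zeta+D+\zeta\chi\,.
\end{align}
All of them satisfy the condition.

The enhancement changes the symmetry web. The eight conjugacy classes of subgroups of $\mathbb D_8$ fall into seven of the eleven classes in $S_4$. The two that merge correspond to $SO(2m)_4\times USp(2n)_{-2}$ and $(O(2m)_4\times USp(2n)_{-2})/\Z_2$, so these variants should be dual. This agrees with their moduli spaces at equal rank \cite{DZ}. Four further variants arise by gauging $\Z_3$, $S_3$, $A_4$ and $S_4$.

\section{Holography}\label{holography}

Let $X=S^7/\Gamma$, oriented as the boundary of $\C^4/\Gamma$. Its isometry group is $H$, and
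\begin{equation}
H^*(X,\Z)=\{\Z,\,0,\,\A,\,0,\,\Z_{|\Gamma|},\,0,\,\A,\,\Z\}\,.
\end{equation}
A class $t\in\A$ is the Chern class of the flat line bundle given by a character $L$. The group $H^4$ is generated by $u=-c_2(V)$, where $V$ is the flat doublet bundle. This class is pulled back from $S^4=S^7/SU(2)$.

The M-theory flux is $G=a-\lambda/2$, with $a$ integral and $\lambda=p_1/2$ \cite{Witten96}. Since $TX\oplus\mathbb R=V\oplus V$ we have $\lambda=2u$. We label the discrete torsion by
\begin{equation}
a|_X=p\,u\,,\qquad\ell=p-1\,.
\end{equation}
Parity acts as $a\to\lambda-a$, or $\ell\to-\ell$.

Below, integrals of degree $d+1$ classes over $d$-manifolds are secondary invariants in differential cohomology, defined mod 1. We need
\begin{equation}\label{pairings}
\int_Xu^2=-\frac1{|\Gamma|}\,,\qquad\int_Xu\,t\,t'=(t,t')\,.
\end{equation}
For the first, $u^2$ is the Euler class of $V\oplus V$, which has a tautological unit section. It is therefore represented by minus the global angular form \cite{CS}, whose integral on $X$ is $1/|\Gamma|$. For the second, $c_2(V)$ is dual to $S^3/\Gamma$. This bounds the ALE space, whose intersection form is minus that of $\Lambda$. It follows that $t^2=\tau u$ with $\tau=-|\Gamma|(t,t)$ mod $|\Gamma|$.

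\subsection{SymTFT from the M-theory phase}\label{phase}

An $H$-bundle $P$ defines a fibration $X\to Y\to M_4$. The class $u$ extends to $Y$, because the generator of $H^4(S^4)$ extends over the associated $S^4$-bundle. This extension is unique up to $H^4(M_4,\Z)$. The Serre spectral sequence gives
\begin{equation}
0\to H^4(M_4,\Z)\to\ker\big(H^4(Y,\Z)\to H^4(X,\Z)\big)\to H^2(M_4,\A)\to0\,.
\end{equation}
We define $B$ as the image of $a-pu$. So the fluxes on $Y$ with given torsion, modulo integer flux along $M_4$, are the fields $B$ of section \ref{symmetry}.

Since $X$ is a rational homology sphere, we can take the curvature of $a$ to be pulled back from $M_4$. We denote its integral on $M_4$ by $g(a)\in\mathbb Q$.

The $a$-dependent part of the 11d phase is $e^{2\pi i\CS(a)}$. If $Y$ and $a$ extend to a spin 12-manifold, $\CS(a)$ is the integral over it of
\begin{equation}\label{I12}
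I_{12}(a)=\frac{a^3}6-\frac{\lambda a^2}4+30\,a\hat A_8\,.
\end{equation}
This is $\frac16G^3-\frac1{48}G(p_2-\lambda^2)$ minus its value at $a=0$. We use two known properties \cite{Witten96,DMW,DFM}. First, if $a$ is the characteristic class of an $E_8$ bundle $E$, then
\begin{equation}\label{eta}
\CS(a)=\tfrac12\,\xi(\ad E-248)\ \bmod1\,,
\end{equation}
where $\xi=\frac12(\eta+\dim\ker)$ for the twisted Dirac operator on $Y$. Second, $\CS$ is cubic: its third difference in the directions $a_1,a_2,a_3$ is $\int_Ya_1a_2a_3$.

The flux $g$ is conjugate to the M2-brane charge $Q$, which is held fixed. The corresponding Legendre term is the reduction of the $G_4G_7$ term of the democratic action, as in \cite{BBM,vBGSW}. The anomaly is therefore
\begin{equation}\label{Phidef}
\Phi=\Theta(a)-\Theta(pu)\,,\qquad\Theta(a)=\CS(a)-Q\,g(a)\,.
\end{equation}
The gravitino phase does not depend on $a$ and cancels in $\Phi$.

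We claim that $\Theta$ is invariant under spin bordisms of $M_4$ over which $P$ and $a$ extend. The bundle $TY\oplus\mathbb R$ is the sum of $TM_4$ and a rank 8 bundle whose only curvature is that of $P$. With the direct sum connection, all forms in \eqref{I12} are pulled back from the 5d base of the bordism, so $I_{12}=0$. The total $g$ vanishes by Stokes' theorem.

Using the Levi-Civita connection instead would add $a$ times a transgression form. As $a$ is a top form on $M_4$, only the transgression of $\hat A_8$ on the round fiber could contribute. This is the integral of $\hat A_8$ over a conformally flat cylinder, and it vanishes.

Now apply the claim to the bordism from $M_4\sqcup S^4$ to $M_4$. It shows that adding a unit of flux along $M_4$ changes $\Theta$ by its value on $S^4\times X$ with $a=pu+v$, where $v$ generates $H^4(S^4,\Z)$. The sum over integer fluxes along $M_4$ then imposes
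\begin{equation}\label{Qcond}
Q=\CS(S^4\times X;\,pu+v)\ \bmod1\,.
\end{equation}
When this holds, $\Phi$ depends only on $(M_4,P,B)$. It is a bordism invariant of these data, because the obstruction to extending $a$, up to flux along $M_4$, lies in $H^5$ of a 5-manifold with boundary. By appendix \ref{bordism}, $\Phi$ is then determined by its values on a few manifolds.

\subsection{A fixed point formula}

We fill $Y$ with the orbifold obtained by replacing each fiber with the ball in $\C^4/\Gamma$. Let $E$ be an orbifold $E_8$ bundle pulled back from the singular locus $M_4$, with $\Gamma$ acting on its fibers. Define
\begin{equation}
d_\gamma=2-\mathrm{tr}\,\gamma\,,\qquad\Sigma[f]=\frac1{|\Gamma|}\sum_{\gamma\ne1}f(\gamma)\,.
\end{equation}
In the orbifold index theorem \cite{Donnelly,Kawasaki} the bulk term vanishes, for the reasons just given. The index is even, since $\ad E$ is real and the dimension is twelve. Hence \eqref{eta} is half of the fixed point term:
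\begin{equation}\label{fixed}
\CS(a)=\frac12\,\Sigma\Big[\frac1{d_\gamma^2}\int_{M_4}\ch_\gamma(\ad E-248)\Big]\ \bmod1\,.
\end{equation}
We have omitted two factors that are trivial in our examples. One is $\hat A(M_4)$, since all our manifolds have zero signature. The other is the curvature of the normal bundle. It replaces $d_\gamma$ by $2\cosh(x/2)-\mathrm{tr}\,\gamma$ in the one example with $SO(5)$ flux, and there $x^2=0$.

We construct $E$ from $G_2\times G_2\subset G_2\times F_4\subset E_8$. The branching rules are
\begin{equation}
248=(14,1)+(7,26)+(1,52)\,,\qquad26=3\cdot7+5\cdot1\,,\qquad52=14+5\cdot7+3\cdot1\,.
\end{equation}
For two rank 7 $G_2$ bundles $W,W'$ they give $a=\lambda(W)+\lambda(W')$ and
\begin{align}
\ad E-248&=F(W)+F(W')+3(W-7)(W'-7)\,,\label{branching}\\
F(W)&=(\ad W-14)+26(W-7)\,.\nonumber
\end{align}
We write $W(z_1,z_2)$ for the bundle induced from $SU(3)\subset G_2$ with Chern roots $z_1,z_2,-z_1-z_2$. It has $\lambda=z_1^2+z_1z_2+z_2^2$. Since $G_2$ contains the complex conjugation of $SU(3)$, the $z_i$ may also be twisted Euler classes of $O(2)$ bundles with a common orientation bundle.

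The class $u$ is realized by the bundle $W'$ induced from $V\oplus(\det V)^{-1}$, which has $\ch_\gamma(W'-7)=-2d_\gamma$ in our examples. So \eqref{fixed} gives $\CS(qu+\lambda(W))-\CS(qu)$ for $q=0,1$. Its second difference in $q$ is $\int_Yu^2\lambda(W)$. By the angular form argument above, this equals $-g(\lambda(W))/|\Gamma|$. Thus for all integers $q$,
\begin{align}
\CS(qu+\lambda(W))-\CS(qu)={}&\frac12\,\Sigma\Big[\int_{M_4}\Big(\frac{\ch_\gamma F(W)}{d_\gamma^2}-6q\,\frac{\ch_\gamma(W-7)}{d_\gamma}\Big)\Big]\nonumber\\
&-\frac{q(q-1)}{2|\Gamma|}\,g(\lambda(W))\,.\label{master}
\end{align}

\subsection{The M2-brane charge}

Take $W$ to be an instanton on $S^4$, with trivial $\Gamma$ action and $\lambda(W)=v$. Then $\ch_\gamma F=60v$ and $\ch_\gamma(W-7)=2v$. Equations \eqref{Qcond} and \eqref{master}, with the sums in appendix \ref{sums}, give
\begin{align}
Q&=30\,\Sigma[d^{-2}]-6p\,\Sigma[d^{-1}]-\frac{p(p-1)}{2|\Gamma|}\nonumber\\
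&=\frac c{12}+\frac1{24|\Gamma|}-\frac{\ell^2}{2|\Gamma|}-\frac{c\,\ell}2\ \bmod1\,.\label{Qresult}
\end{align}
For every group in Table \ref{data}, $c^2|\Gamma|/8$ is an integer. Completing the square shows that the quantity $n$ defined by \eqref{dictionary} is an integer.

\subsection{The quadratic term}

Take $M_4=S^2\times S^2$ with trivial $P$. Let $x,y$ generate the second cohomology of the two spheres, and set $B=t'x+ty$. Here $g=0$. Also, $\CS$ vanishes if either $t'x$ or $ty$ is absent, since one sphere then bounds. By the cubic property and \eqref{pairings}, increasing $p$ by one increases $\Phi$ by $(t,t')$.

To fix the constant we use $W=W(t,y)$ and $W'=W(t',x)$, for which $p=\tau+\tau'$. Only the last term of \eqref{branching} contains $xy$, and the term of $\ch_\gamma W$ linear in $y$ is $(L-\bar L)y$. Therefore
\begin{equation}\label{braiding}
\Phi=(p-\tau-\tau')(t,t')+\frac32\,\Sigma\Big[\frac{(L-\bar L)(L'-\bar L')}{d^2}\Big]\,.
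\end{equation}
We evaluate this on generators of $\A$.
\begin{itemize}
\item For $\Dh_k$ with $k$ even and for $\Oh$, the characters are real and the sum vanishes. The pairing has order two, and $\tau,\tau'\in\{0,|\Gamma|/2\}$ are even. So $\Phi=p(t,t')=r(t,t')$.
\item For $\Dh_k$ with $k$ odd, take $t=t'$ with $L(\rho)=-1$ and $L(j)=i$. Then $\tau=k^2$. We have $(L-\bar L)^2=-4$ on the $2k$ elements $\rho^aj$, which have $d=2$, and zero elsewhere. Using $k(k+2)=3$ mod 4,
\[
\Phi=(p-2k^2)\frac{k+2}4-\frac34=(p-3k)\frac{k+2}4=r(t,t)\,.
\]
\item For $\Th$ we have $\tau=-8$. Now $(L-\bar L)^2=-3$ on eight elements with $d=1$ and eight with $d=3$. So $\Phi=\frac13(p+16)-\frac53=r(t,t)$.
\end{itemize}
In all cases $\Phi=r\PG$ on these backgrounds. Appendix \ref{bordism} now implies that on every background
\begin{equation}\label{almost}
\Phi=r\PG(B)+\int_{M_4}\langle\theta,B\rangle
\end{equation}
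for some $\theta\in H^2(BH,\Gab)$.

As a check, \eqref{braiding} and the first line of \eqref{Qresult} also apply to $\Gamma=\Z_\kappa$, where $c=h=\kappa$. They give the braiding $-r/\kappa$ and
\begin{equation}
Q=-\frac1{24}\Big(\kappa-\frac1\kappa\Big)+\frac{r(\kappa-r)}{2\kappa}\ \bmod1\,.
\end{equation}
These are the known results for $U(n+r)_\kappa\times U(n)_{-\kappa}$ \cite{vBGSW,BH,AHHO}, including the Freed-Witten shift of \cite{AHHO}.

\subsection{The mixed term}\label{mixed}

It remains to find $\theta$. It vanishes for $\Dh_2,\Th,\Ih$ by \eqref{H2}. For the other groups $\A$ is a 2-group. If $r$ is odd, \eqref{polar} shows that $\theta$ can be given any value by shifting the origin of $B$ by a class in $H^2(BH,\A)$. This is a choice of symmetry fractionalization, and in \eqref{main} we choose it so that $\theta=n\epsilon$. From now on $r$ is even, and such shifts do not change $\theta$.

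Two backgrounds detect the two summands of \eqref{H2}.
\begin{itemize}
\item $M_R=S^2\times S^2$, with the $SO(5)$ bundle induced from the $SO(2)$ bundle with Euler class $e=x$. The double cover $U(1)\subset USp(4)$ acts on $\C^4$ by scalars. So $V$ becomes a bundle with structure group $(U(1)\times\Gamma)/\Z_2$ and $c_1(V)=x$. We have $w_2=e$ mod 2.
\item $M_K=(S^2\times S^2)/\Z_2$, where $\Z_2$ acts antipodally on the first sphere and by complex conjugation on the second. The double cover is the $K$-bundle. This is the sphere bundle of $\mu\oplus\mathbb R^2$ over $\mathbb RP^2$, with $\mu$ the tautological line bundle. It is spin, since $w=(1+A^M)^4=1$. Its twisted integer cohomology has $H^2=\Z e\oplus\Z y$ and $H^3=0$. Here $e$ is the Euler class of $T\mathbb RP^2$, which lifts to $2x$ and reduces to $(A^M)^2$ mod 2.
\end{itemize}
On both manifolds $e^2=y^2=0$ and $\int ey=1$.

For $k$ even and for $\Oh$ only $M_R$ is needed. Since $L(-1)=1$, each $t$ extends to a flat line bundle on $Y$. The bundles $W(t,y)$ and $W(t,0)$ give values of $B$ that differ by $ty$. Neither has any curvature along the first sphere, so \eqref{master} vanishes for both. As $r\PG=0$, we conclude that $\theta=0=n\epsilon$.

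Now let $k$ be odd. We extend $t$ to a class $z$ on $Y$ with equivariant Chern character $L(\gamma)e^{e/2}$. On $M_R$ it is defined by the character $(\omega,\gamma)\mapsto\omega L(\gamma)$ of $(U(1)\times\Gamma)/\Z_2$. On $M_K$ we let $N$ act on the bundle $\mathcal O(1)$ over the first sphere. The element $j$ acts as $i$, and $s$ acts as the antilinear lift of the antipodal map, which squares to $-1$. This respects the relations of $N$ because $k$ is odd, and $z$ is the twisted Euler class of the resulting $O(2)$ bundle.

Using $W(z,0)$ and $W(z,y)$ we compare the fluxes
\begin{equation}
a_*=qu+z^2\qquad\text{and}\qquad a_*+zy\,,\qquad q=p-k^2\,.
\end{equation}
They correspond to backgrounds $B_*$ and $B_*+ty$, and their values of $g$ differ by $\frac12$.

We first show that $B_*=\pm te$. On the double cover of $M_K$ we have $z=t+x$ and $z^2-k^2u=2tx$, which gives the claim. On $M_R$ we pass to the cover of $Y$ in which $\Gamma$ is replaced by $\langle j\rangle=\Z_4$. This induces an isomorphism on $H^2$ of the fiber. There $V$ splits, so $u=z^2-xz$, and $4z=2x$ implies $8u=0$. Since $k^2=1$ mod 8, we get $z^2-k^2u=xz$, as required. Equation \eqref{almost} therefore says that
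\begin{equation}\label{expected}
\Phi(B_*+ty)-\Phi(B_*)=\frac{r(k+2)}4+\int_{M_4}\langle\theta,ty\rangle\,,
\end{equation}
where the sign of $B_*$ drops out because $r$ is even.

Next we compute the left side from \eqref{master}. The non-zero weights of $W(z,y)$ are $\pm z,\pm y,\pm(z+y)$. The adjoint has these and $\pm(z-y),\pm(z+2y),\pm(2z+y)$. Hence
\begin{equation}
\int_{M_4}\ch_\gamma W=\tfrac12(L+\bar L)\,,\qquad\int_{M_4}\ch_\gamma F(W)=14(L+\bar L)+2L^2\,,
\end{equation}
while both integrals vanish for $W(z,0)$. With the sums \eqref{oddsums},
\begin{align}
\Delta\CS&=7\,\Sigma\Big[\frac{L+\bar L}{d^2}\Big]+\Sigma\Big[\frac{L^2}{d^2}\Big]-\frac{3q}2\,\Sigma\Big[\frac{L+\bar L}d\Big]-\frac{q(q-1)}{16k}\nonumber\\
&=\frac{q(2k^2+2-q)}{16k}-\frac{k^3}{16}-\frac k{12}-\frac18-\frac{11}{192k}\nonumber\\
&=\frac{p(2-p)}{16k}+\frac{kp}4-\frac{k^3}4-\frac{5k}{24}-\frac18-\frac{11}{192k}\,.
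\end{align}
From \eqref{dictionary} with $r=p-3k$, the Legendre term is
\begin{equation}
Q\,\Delta g=\frac n2+\frac{p(2-p)}{16k}+\frac p2-\frac{23k}{24}-\frac38-\frac{11}{192k}\,.
\end{equation}
Subtracting, we find
\begin{equation}
\Phi(B_*+ty)-\Phi(B_*)=-\frac n2+\frac{r(k-2)}4-\frac{(k-1)^3}4=\frac{r(k+2)}4+\frac n2\ \bmod1\,.
\end{equation}
Comparison with \eqref{expected} gives $\int\langle\theta,ty\rangle=n/2$ on both $M_K$ and $M_R$. By \eqref{epsilon} this means $\theta=n\epsilon$, which completes the derivation of \eqref{main}.

\section{Branes as operators}\label{branes}

The surface $U_\gamma^{(2)}$ is an M2-brane on the cycle $\gamma\in H_1(X,\Z)=\Gab$. The line $U_t^{(1)}$ is an M5-brane on the 5-cycle dual to $t$. The surfaces of the $K$ gauge theory are geometric defects, around which $X$ undergoes an isometry, and its lines are Kaluza-Klein modes.

\subsection{The M5-brane tadpole}

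According to \eqref{operators}, the M5-brane labelled by $t$ must have an M2-brane of class $r(t,\cdot)\in\Gab$ ending on it. It can describe a genuine local operator only if $rt=0$.

Treating $G$ as the integral class $\ell u$ would give $\ell t=0$ instead. For $k$ even and for $\Oh$ the number $h/2$ is odd, so this is the opposite condition. It cannot be repaired by choosing the other half of $\lambda=2u$, since that changes $\ell$ by the even number $|\Gamma|/2$. In particular, in the two parity-invariant backgrounds $\ell=0,|\Gamma|/2$, every non-trivially wrapped M5-brane has a tadpole. For even $k$ this agrees with the gauge theory. The parity-invariant theories have $r=1\pm k$, so the orthogonal group has odd dimension, and there is no gauge-invariant baryon.

\subsection{Non-abelian symmetry from branes}

For $\Dh_k$ we can reduce on the circle containing $\rho$. The M2-branes on $\rho$ and $j$ become the fundamental string and the wrapped D2-brane of \cite{BM}. The defect $\hat s$ associated with $s$ becomes their wrapped D6-brane. The extension \eqref{extension} has the relations
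\begin{equation}
\rho^2=1\,,\qquad j^2=\rho^k\,,\qquad\hat sj\hat s^{-1}=\rho j\,,\qquad\hat s^2=\rho^n\,.
\end{equation}
These are the fusion rules obtained in \cite{BM} from brane creation and annihilation. In M-theory the first three already hold in $N/[\Gamma,\Gamma]$, by \eqref{relations}.

The factor of $n$ can be checked on the moduli space. At $r=0$, the variant with $\A$ gauged has moduli space $\C^{4n}/G_n$ \cite{DZ}, where
\begin{equation}
G_n=\{(\gamma_1,\dots,\gamma_n)\in\Gamma^n:\ \gamma_1\cdots\gamma_n\in[\Gamma,\Gamma]\}\rtimes S_n\,.
\end{equation}
An isometry acts on all $n$ branes at once. So $(s,\dots,s)$ squares to $(\rho,\dots,\rho)$, whose class in $\Gab$ is $\rho^n$. In the same way $-1\in USp(4)$ acts as $(-1)^n=\rho^{kn}$. This reproduces both components of $n\epsilon$.

\section{Conclusions and outlook}\label{conclusions}

We have derived the SymTFT of M2-branes on $\C^4/\Gamma$ for all non-abelian $\Gamma\subset SU(2)$ and all values of the charge and torsion, together with the mixed anomaly between the 1-form symmetry and the R-symmetry. The theory of \cite{BM} is the case $\Gamma=\Dh_k$, $r=0$, with $K$ restricted to $\Z_2$ when $k=2$.

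For the exceptional families, Table \ref{results} gives conditions that any field theory description must meet. The $\Z_3$ 1-form symmetry of the $E_6$ theories can be gauged exactly when $3$ divides $\ell$, and gauging it gives an $S_3$ symmetry. The $\Z_2$ 1-form symmetry of the $E_7$ theories can be gauged exactly when $\ell$ is odd. The $E_8$ theories have no finite symmetry of this origin.

Several questions remain. We have not computed the R-symmetry anomalies that are independent of $B$, for which the gravitino phase is needed. Orthosymplectic theories with unequal levels involve a Romans mass and lie outside this approach. It would also be interesting to establish the $k=2$ triality directly in the gauge theory, where we have only tested it against the published low orders of the index.

\appendix

\section{Sums over $\Gamma$}\label{sums}

For the cyclic group $\Z_\kappa\subset SU(2)$ we have the standard cosecant sums
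\begin{equation}\label{csc}
\sum_{\gamma\ne1}\frac1{d_\gamma}=\frac{\kappa^2-1}{12}\,,\qquad\sum_{\gamma\ne1}\frac1{d_\gamma^2}=\frac{\kappa^4+10\kappa^2-11}{720}\,.
\end{equation}
A non-abelian $\Gamma$ has three orbits of poles on $S^2$, with stabilizers $\Z_{2m_i}$. The triples $(m_i)$ are $(2,2,k)$, $(2,3,3)$, $(2,3,4)$ and $(2,3,5)$. They satisfy $\sum m_i=c+1$ and $\sum1/m_i=1+4/|\Gamma|$. Each $\gamma\ne\pm1$ fixes two poles, so for any function of the trace
\begin{equation}
\Sigma_\Gamma=\tfrac12\Big(\sum_i\Sigma_{\Z_{2m_i}}-\Sigma_{\Z_2}\Big)\,.
\end{equation}
Inserting \eqref{csc}, and using $m_i^3=m_i$ mod 6, we get
\begin{align}
\Sigma[d^{-1}]&=\frac1{12}\Big(c-\frac1{|\Gamma|}\Big)\,,\\
30\,\Sigma[d^{-2}]&=\sum_i\Big(\frac{m_i^3}6+\frac{5m_i}{12}\Big)-\frac7{12}-\frac{11}{24|\Gamma|}=\frac{7c}{12}-\frac{11}{24|\Gamma|}\ \bmod1\,.
\end{align}

For $\Dh_k$ with $k$ odd, $L(\rho^a)=(-1)^a$, and the other $2k$ elements have $L=\pm i$ and $d=2$. An alternating sum over $\Z_{2k}$ is twice the sum over $\Z_k$ minus the sum over $\Z_{2k}$. Therefore
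\begin{gather}
\Sigma\Big[\frac{L+\bar L}d\Big]=-\frac{2k^2+1}{24k}\,,\qquad
\Sigma\Big[\frac{L+\bar L}{d^2}\Big]=-\frac{14k^4+20k^2+11}{1440k}\,,\nonumber\\
\Sigma\Big[\frac{L^2}{d^2}\Big]=\frac{16k^4+40k^2-11}{2880k}-\frac18\,.\label{oddsums}
\end{gather}

\section{Bordism of the backgrounds}\label{bordism}

We prove the following statement.

\emph{Let $\Psi(M_4,P,B)\in\mathbb R/\Z$ be an additive spin bordism invariant that vanishes when $B=0$. Suppose it also vanishes on $S^2\times S^2$ with trivial $P$ and $B=t'x+ty$, for $t,t'$ among the generators of the cyclic factors of $\A$. Then $\Psi=\int\langle\theta,B\rangle$ for some $\theta\in H^2(BH,\Gab)$.}

The pairs $(P,B)$ are classified by a fibration $B^2\A\to\mathcal B\to BH$ with a section $B=0$, where $B^2\A$ is the Eilenberg-MacLane space. The invariant $\Psi$ is a character of the relative group $\Omega_4^{\rm Spin}(\mathcal B,BH)$. This is computed by a spectral sequence with
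\begin{equation}\label{SS}
E^2_{a,b}=H_a\big(BH,\tilde\Omega_b^{\rm Spin}(B^2\A)\big)\,.
\end{equation}
The coefficients vanish for $b<2$ and equal $\A$ for $b=2$. We claim that they vanish for $b=3$, and that for $b=4$ they are generated by the backgrounds on $S^2\times S^2$ above.

Consider first $\A=\Z_m$ with $m=2,4$. The space $B^2\A$ has $H_2=\Z_m$, $H_3=0$ and $H_4=\Z_{2m}$, the last detected by the Pontryagin square. In the Atiyah-Hirzebruch spectral sequence the relevant differentials $d_2$ are dual to $Sq^2$. Since $Sq^2B=B^2$ is the Pontryagin square mod 2, they kill the entries $(2,1)$ and $(2,2)$. They leave the even elements of $H_4$, which are generated by $S^2\times S^2$ with $B=t(x+y)$.

The entry $(3,1)$ is dual to the Bockstein class $\beta B$. We have $Sq^1Sq^2\beta B=(\beta B)^2\ne0$. So $Sq^2\beta B$ is not the reduction of an integral class, and is therefore non-zero on some integral 5-cycle. This kills the entry $(3,1)$ and proves the claim for $\Z_2$ and $\Z_4$.

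For $\A=\Z_3$ the only contribution in degrees 3 and 4 is $H_4=\Z_3$, with the same generator. For $\A=\Z_2^2$ there is one additional $\Z_2$ in degree 4, from the smash product of the two factors. It is generated by $B=t'x+ty$ with $t\ne t'$.

It now follows from \eqref{SS} that the quotient of $\Omega_4^{\rm Spin}(\mathcal B,BH)$ by these backgrounds is $H_2(BH,\A)$. The quotient map sends $(M_4,P,B)$ to the image of $B\cap[M_4]$. The characters of $H_2(BH,\A)$ are the elements of $H^2(BH,\Gab)$, which proves the statement.

\end{document}
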